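\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fsl}{\mathfrak{sl}}
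\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{The derived category of constructible sheaves over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Fix a prime $\ell$, and let $\Lambda$ be a finite extension $E$ of $\QQ_\ell$ or the ring of integers $R_E$ of one. For a noetherian scheme $X$, let $C(X)$ be the abelian category of constructible $\Lambda$-sheaves, and $D(X)$ the category of bounded complexes of pro-\'etale $\Lambda$-modules with cohomology in $C(X)$ \cite[\S6.8]{BS}. We say that $X$ \emph{satisfies} (N) if the functor
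\[
D^b(C(X))\longrightarrow D(X)
\]
is an equivalence, and that a field satisfies (N) if its spectrum does. The condition does not depend on $\Lambda$ (lemma~\ref{lem:coeff}). Galois representations are continuous and finite-dimensional, and their cohomology is continuous cohomology.

\begin{theorem}\label{th:field}
Let $X$ be a nonempty scheme of finite type over a field $k$ of characteristic $p\ge0$.
\begin{enumerate}
\item If $\ell=p$, then $X$ satisfies \textup{(N)}.
\item If $\ell\ne p$, then $X$ satisfies \textup{(N)} if and only if $k$ does. This happens if and only if, for every $\ell$-adic Galois representation $V$, each class in $H^q(k,V)$ with $q>0$ dies in some representation containing $V$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:which}
Let $k$ be a field of characteristic different from $\ell$.
\begin{enumerate}
\item The field $k$ satisfies \textup{(N)} if it is a local field, or has a finite extension with $\cd_\ell\le1$, or is a complete discretely valued field whose residue field satisfies \textup{(N)} and has characteristic different from $\ell$.
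\item If $k$ is finitely generated, it satisfies \textup{(N)} if and only if it is finite. If $k$ is finitely generated over an algebraically closed field, it satisfies \textup{(N)} if and only if the transcendence degree is at most $1$.
\end{enumerate}
\end{theorem}

Thus (N) holds for every variety over $\mathbf R$, $\QQ_\ell$ or $\CC((x))((y))$, and fails for every nonempty variety over $\QQ$ or $\CC(x,y)$. The failure over $\QQ$ is caused by infinite ramification, and it disappears over rings of integers.

\begin{theorem}\label{th:arith}
Every scheme of finite type over $\ZZ[1/\ell]$ satisfies \textup{(N)}. So does every noetherian scheme over $\FF_\ell$.
\end{theorem}

Nori \cite{Nori} proved (N) for complex varieties. Barrett \cite{Barrett} proved it for varieties over any algebraically closed field with $\ell\ne p$, and noted that his argument covers fields of cohomological dimension at most $1$ \cite[3.3]{Barrett}. Tubach \cite{Tubach} adapted Nori's argument to Nori motives and mixed Hodge modules. The aim of this paper is to decide what happens when the hypotheses on the base and on $\ell$ are dropped.

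\begin{remarks}
\begin{enumerate}
\item Yoneda extensions and continuous cohomology are compared in low degrees in the appendix to \cite{HM}. Petrov and Zavyalov \cite[\S4]{PZ} study the derived category of Galois representations of a $p$-adic field, and use an embedding of the kind in lemma~\ref{lem:unip}. We claim no novelty for the case of a point over such a field.
\item On a point the perverse and standard $t$-structures agree. So Beilinson's theorem on perverse sheaves \cite{Beilinson} does not extend to $D(X)$ over $\QQ$ or $\CC(x,y)$ either. On the other hand, Huber's category of horizontal complexes on a variety over a finitely generated field \cite{Huber,Morel} is a filtered colimit of the categories $D$ of its models. By theorem~\ref{th:arith} it is the bounded derived category of its standard heart.
\item We do not classify all fields satisfying (N), and we do not treat schemes of mixed characteristic on which $\ell$ is not invertible.
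\end{enumerate}
\end{remarks}

The geometric input for $\ell\neq p$ is the following statement, which puts no condition on the Galois groups of the base. For complex varieties it is due to Nori.

\begin{theorem}\label{th:direct}
Let $S$ be the spectrum of a field or an excellent Dedekind scheme, with $\ell$ invertible on $S$, and let $f:X\to Y$ be a morphism of $S$-schemes of finite type. Every constructible $\QQ_\ell$-sheaf $\cF$ on $X$ embeds in a constructible sheaf $\cG$ in such a way that $R^qf_*\cF\to R^qf_*\cG$ is zero for all $q>0$.
\end{theorem}

Nori and Barrett choose a projection of affine space along which $\cF$ is equisingular at infinity. We use Nori's construction only over the generic point of the base of a family of curves, much as in Beilinson's generic effacement \cite[\S2.1]{Beilinson}. The other points are reached by a global-to-local induction modelled on Deligne's \cite{Deligne}. No ramification theory is needed.

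The counterexample over a global field is the longest part of the paper. We construct a representation $V$ that is ramified at a carefully placed infinite set of primes, by a variant of the lifting method of Ramakrishna \cite{Ram} and of Khare, Larsen and Ramakrishna \cite{KLR}. We then exhibit a class in $H^2(k,V)$ whose effacement would produce an impossible Lie algebra.

\section{Effaceable classes}
A \emph{sheaf} is an object of $C(X)$, and $\Ext^q(\cP,\cF)=\Hom_{D(X)}(\cP,\cF[q])$. A class in this group, $q>0$, is \emph{effaceable} if some embedding of $\cF$ in a sheaf kills it. Classes of degree $1$ are effaceable, hence so are their products. Call $\cP$ \emph{admissible} if all such classes are effaceable, for all $\cF$. By dimension shifting, this means that the Yoneda groups $\Ext^q_{C(X)}(\cP,-)$ map bijectively to $\Ext^q(\cP,-)$. So summands of admissible sheaves are admissible, and if two terms of a short exact sequence are admissible then so is the third. Condition (N) says that every sheaf is admissible (cf.\ \cite[3.1.16]{BBD}).

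\begin{lemma}\label{lem:coeff}
Condition \textup{(N)} does not depend on $\Lambda$.
\end{lemma}
\begin{proof}
Extension and restriction of scalars between $\QQ_\ell$ and $E$ are exact and adjoint, and a sheaf of either kind is a summand of one obtained from the other kind. So (N) is the same for $\QQ_\ell$ and $E$. Since $D(X,E)=D(X,R_E)\otimes E$ \cite[6.8.14]{BS}, (N) for $R_E$ implies (N) for $E$.

Assume (N) for $E$. A torsion sheaf is a quotient of some $u_!R_E$ with $u$ \'etale, so it suffices to show that a torsion free $R_E$-sheaf $\cP$ is admissible. If $\ell^n$ kills $\cF$, then $\Ext^q(\cP,\cF)$ is the group $\Ext^q(\cP/\ell^n,\cF)$ of \'etale $R_E/\ell^n$-modules. This functor of $\cF$ commutes with filtered colimits, and every such module is a filtered union of constructible ones \cite[VI \S5, IX 2.9]{SGA4}. Hence every class in it of positive degree is a product of classes of degree $1$.

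Any sheaf embeds in the sum of a torsion sheaf and a torsion free one. So let $a\in\Ext^q(\cP,\cF)$ with $\cF$ torsion free and $q\ge2$. By hypothesis we may assume $\ell^na=0$, after embedding $\cF$ in another torsion free sheaf. Then $a$ is the Bockstein of a class in $\Ext^{q-1}(\cP,\cF/\ell^n)$, so it is a product of classes of degree $1$.
\end{proof}

From now on $\Lambda=\QQ_\ell$. The category $C(X)$ is noetherian, by induction on the support. Its ind-objects, which we call \emph{ind-sheaves}, therefore form a Grothendieck category in which each object is the union of its subsheaves and filtered colimits of injectives are injective. This is the heart of a $t$-structure on the ind-completion of the stable $\infty$-category $D(X)$ \cite[C.2.4.3]{SAG}. We extend all functors to the ind-completion by filtered colimits. The symbols $f_*$ and $i^!$ denote derived functors, and $\cH^q$ denotes cohomology objects.

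The functors $\cH^0f_*$ and $\cH^0i^!$ (for $i$ a closed immersion), restriction to an open set, and tensor product with a lisse sheaf have exact left adjoints, so they preserve injectives. If $\cI$ is injective, an inclusion $\cF\subset\cI$ factors through every embedding of $\cF$. In particular $\cP$ is admissible if and only if $\Ext^q(\cP,\cI)=0$ for all injective $\cI$ and all $q>0$.

A unit $t$ defines a \emph{Kummer sheaf} $0\to\QQ_\ell\to\cK\to\QQ_\ell(-1)\to0$. A homomorphism from a Galois group to $\QQ_\ell$ defines an extension $0\to\QQ_\ell\to\cK\to\QQ_\ell\to0$. In either case we put $\cK_r=\Sym^r\cK\supset\QQ_\ell$.

\begin{lemma}\label{lem:unip}
Let $\gamma$ act on a finite-dimensional space $V$, and by a nontrivial unipotent on $\cK$. If $r\ge\dim V$, then $V\subset(\gamma-1)(V\otimes\cK_r)$.
\end{lemma}
\begin{proof}
We may discard the summand of $V$ on which $\gamma-1$ is invertible. Then $\gamma$ is unipotent, and $\gamma-1$ has the same image as $\nu=\log\gamma$. Choose a basis $\epsilon_0=1,\epsilon_1,\dots,\epsilon_r$ of $\cK_r$ with $\nu\epsilon_i=\epsilon_{i-1}$. For $v\in V$, the operator $\nu$ sends $\sum_{i=1}^r(-\nu)^{i-1}v\otimes\epsilon_i$ to $v\otimes\epsilon_0$.
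\end{proof}

Let $I$ be the inertia group of a discrete valuation with residue characteristic different from $\ell$. Then $H^1(I,V)=V(-1)_I$ and the higher groups vanish. So if $\cK$ is the Kummer sheaf of a uniformizer,
\begin{equation}\label{eq:inertia}
H^q(I,V)\to H^q(I,V\otimes\cK_r)\quad\text{is zero for $q>0$ and $r\ge\dim V$.}
\end{equation}

\section{Effacing direct images}
In this section $S$ is as in theorem~\ref{th:direct} and all schemes are of finite type over $S$, so that direct images preserve $D$ \cite[\S6.7]{BS}. For $X$ integral and $\cM$ a bounded below object of the ind-completion, put
\[
\cM_\eta=\varinjlim j_*j^*\cM,
\]
where $j:U\hookrightarrow X$ runs over the dense open subsets. The map $\cM\to\cM_\eta$ is an isomorphism on generic stalks. If the generic stalk of $\cM$ vanishes, then each $\cH^q\cM$ is a union of sheaves with nowhere dense support, and so $\cM_\eta=0$. If $\cI$ is injective, so is $\cH^0(\cI_\eta)$.

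\begin{lemma}\label{lem:generic}
Let $f:X\to Y$ be a dominant morphism of integral schemes and $\cI$ an injective ind-sheaf on $X$. Then $f_*(\cI_\eta)\simeq\cJ_\eta$ for an injective ind-sheaf $\cJ$ on $Y$.
\end{lemma}
\begin{proof}
Put $\cM=f_*(\cI_\eta)$. Then $\cM=\cM_\eta$, and $\cJ=\cH^0\cM$ is injective. So it suffices to show that the generic stalk of $\cM$ lies in degree $0$, that is,
\[
\varinjlim_UH^q(U_y,\cI)=0\qquad(q>0),
\]
where $y$ is a geometric generic point of $Y$. The assertion of the lemma is stable under composition, and we may shrink $X$. So we may assume that the generic fibre is finite, which is a trivial case, or that $X=\A^1_Y$. Then $U_y$ is a connected affine curve and only $q=1$ is at issue.

After shrinking $U$, a class comes from a lisse subsheaf $\cL\subset\cI|_U$. Let $Z\subset U$ be the closure of a closed point of the generic fibre, and let $\cF\subset\cL$ be the extension by zero from $U\smallsetminus Z$. Then $H^0(U_y,\cF)=0$, and $H^1(U_y,\cF)$ maps onto $H^1(U_y,\cL)$. After shrinking $Y$ we have $(f|_U)_*\cF=\mathcal N[-1]$ for a sheaf $\mathcal N$. The composite $f^*\mathcal N[-1]\to\cF\to\cL$ defines an extension
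\[
0\to\cL\to\cL'\to f^*\mathcal N\to0
\]
on $U$. By adjunction $\mathcal N[-1]\to(f|_U)_*\cL'$ is zero. So $\cL\to\cL'$ kills $H^1(U_y,\cL)$, and $\cL\to\cI|_U$ factors through it.
\end{proof}

\begin{lemma}\label{lem:H2}
If $\cI$ is injective on $\PP^1_B$ and $b$ is a geometric point of $B$, then $H^q(\PP^1_b,\cI)=0$ for $q\ge2$.
\end{lemma}
\begin{proof}
Only $q=2$ is at issue. Let $u:\mathbf G_{m,B}\to\PP^1_B$ be the inclusion, $i$ its complement, and $\cK$ the Kummer sheaf of the coordinate. A sheaf $\cF\subset\cI$ embeds in $\cH^0u_*(u^*\cF\otimes\cK_r)\oplus i_*i^*\cF$. Up to a twist, $H^2$ of a sheaf on $\PP^1_b$ is the space of Galois coinvariants of its generic stalk. By lemma~\ref{lem:unip}, applied to an element of inertia at $0$, the embedding induces zero on this space for large $r$.
\end{proof}

\begin{proposition}\label{prop:eta}
If $X$ is integral and $\cI$ is injective, then $\cI_\eta$ is concentrated in degree $0$. In particular it is injective.
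\end{proposition}
\begin{proof}
The statement is local on $X$. An injective on an open subset extends to an injective by $\cH^0j_*$, so we may also replace $X$ by an integral scheme that contains it as an open subset.

\textsc{Step 1.} We reduce to $X=\A^n_S$. Replace $S$ by the closure of the image of $X$. Then $X$ is flat over $S$ with equidimensional fibres, so it locally admits a dominant quasi-finite map to some $\A^n_S$ \cite[00QE]{Stacks}. By Zariski's main theorem we may take this map $g$ to be finite. The functor $g_*$ is $t$-exact and faithful on ind-sheaves, and $g_*(\cI_\eta)\simeq\cJ_\eta$ by lemma~\ref{lem:generic}.

\textsc{Step 2.} Let $X=\A^n_S$ and $x\in X$. We show that the stalk of $\cI_\eta$ at $x$ lies in degree $0$ by induction on $d=\dim\mathcal O_{X,x}$, for all $n$ and $\cI$ at once.

Suppose first that $x$ is the generic point of its fibre over $S$. If $d=0$ there is nothing to prove. Otherwise $\mathcal O_{X,x}$ is a discrete valuation ring, the stalk is the cohomology of its inertia group with values in the generic stalk of $\cI$, and \eqref{eq:inertia} applies.

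In the remaining case, some coordinate of $x$ is algebraic over the field generated by the others and by the residue field in $S$. Forgetting it, we view $x$ as a closed point of a fibre of $\pi:\PP^1_B\to B=\A^{n-1}_S$. Extend $\cI$ to $\PP^1_B$ and put $\cM=\cI_\eta$. Let $b$ be a geometric point over $\pi(x)$. The local rings at $\pi(x)$ and at the generic point of its fibre both have dimension $d-1$, and induction gives two facts.

First, $H^q(\PP^1_b,\cM)=0$ for $q>0$, by proper base change and lemma~\ref{lem:generic}. Second, for $q>0$ the restriction of $\cH^q\cM$ to $\PP^1_b$ is a union of sheaves with finite support, so it has no higher cohomology. The hypercohomology spectral sequence therefore gives an injection
\[
H^0(\PP^1_b,\cH^q\cM)\hookrightarrow H^{q+1}(\PP^1_b,\cH^0\cM)\qquad(q>0).
\]
The target vanishes by lemma~\ref{lem:H2}. Hence $\cH^q\cM$ vanishes on $\PP^1_b$.
\end{proof}

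\begin{lemma}\label{lem:cogen}
Every sheaf $\cF$ on $X$ embeds in a finite sum of ind-sheaves $i_*(\cJ_\eta)$, where $i:Z\hookrightarrow X$ is an integral closed subscheme and $\cJ$ is injective on $Z$.
\end{lemma}
\begin{proof}
Let $Z$ be a component of the closure of the support of $\cF$, and embed $i^*\cF$ in an injective $\cJ$. The kernel of $\cF\to i_*(\cJ_\eta)$ vanishes at the generic point of $Z$. By noetherian induction it embeds in a sum of the required kind. That sum is injective by proposition~\ref{prop:eta}, so the embedding extends to $\cF$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{th:direct}]
Apply lemma~\ref{lem:generic} to the map from $Z$ to the closure of $f(Z)$. With proposition~\ref{prop:eta}, it shows that $f_*i_*(\cJ_\eta)$ lies in degree $0$. By lemma~\ref{lem:cogen}, $\cF$ thus embeds in an ind-sheaf $\cM$ with $R^qf_*\cM=0$ for $q>0$. The sheaves $R^qf_*\cF$ are noetherian and almost all zero, so they already die in some subsheaf $\cG$ with $\cF\subset\cG\subset\cM$.
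\end{proof}

It follows that $f_*$ takes injective ind-sheaves to injective ind-sheaves.

\begin{proposition}\label{prop:base}
If the sheaf $\QQ_\ell$ on $S$ is admissible, then every $S$-scheme $X$ of finite type satisfies \textup{(N)}.
\end{proposition}
\begin{proof}
Let $\cI$ be injective on $X$, and let $i$ be a closed immersion with complement $j$. Then $j_*j^*\cI$ lies in degree $0$. For a subsheaf $\cF\subset j_*j^*\cI$, the map $j_!j^*\cF\to\cI$ extends to $\cF$, so $\cI\to j_*j^*\cI$ is surjective. Hence $i^!\cI$ lies in degree $0$ and is injective. The same follows for $h^!\cI$ when $h:Z\to X$ is any immersion.

If $\cL$ is lisse on $Z$ and $f:Z\to S$ is the structure map, then
\[
\Ext^q(h_!\cL,\cI)=H^q\bigl(S,f_*(\cL^\vee\otimes h^!\cI)\bigr).
\]
This vanishes for $q>0$, because $f_*(\cL^\vee\otimes h^!\cI)$ is injective. Every sheaf is a successive extension of sheaves $h_!\cL$.
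\end{proof}

\begin{proof}[Proof of theorem~\ref{th:field}\,(ii)]
The condition on Galois cohomology says that $\QQ_\ell$ is admissible on $\Spec k$. By proposition~\ref{prop:base} it implies (N) for $k$ and for $X$. Conversely, suppose that $X$ satisfies (N), and let $i:x\to X$ be a closed point. For $a\in H^q(k,V)$, the restriction of $a$ to $H^q(x,V)=H^q(X,i_*V)$ is effaceable on $X$. So it dies under an embedding $V|_x\hookrightarrow V'$ of sheaves on $x$. Then $a$ dies under the adjoint embedding of $V$ in the direct image of $V'$ on $\Spec k$. Taking $X=\Spec k$ completes the equivalences.
\end{proof}

\section{On the cohomology of the base}
By theorem~\ref{th:field}\,(ii), condition (N) for a field of characteristic different from $\ell$ is unchanged by finite extensions, in either direction.

\begin{proof}[Proof of theorem~\ref{th:which}\,(i)]
If $\cd_\ell k\le1$ and $T$ is a lattice, the transition maps of the system $H^1(k,T/\ell^n)$ are surjective. So $H^q(k,T)=0$ for $q\ge2$. This case includes $\mathbf R$ and $\CC$.

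For a nonarchimedean local field, $H^2(k,V)$ is the space of coinvariants of $V(-1)$, and the higher groups vanish. Apply lemma~\ref{lem:unip} to the $\cK$ defined by a nonzero unramified homomorphism to $\QQ_\ell$.

In the last case, let $\cI$ be an injective ind-representation and $I$ the inertia group. By \eqref{eq:inertia}, $R\Gamma(I,\cI)=\cI^I$. This is injective over the residue field, so it has no higher cohomology.
\end{proof}

The next proposition and proposition~\ref{prop:base} give the first half of theorem~\ref{th:arith}.

\begin{proposition}
The sheaf $\QQ_\ell$ on $S=\Spec\ZZ[1/\ell]$ is admissible.
\end{proposition}
\begin{proof}
Put $G=\Gal(\overline\QQ/\QQ)$, and let $\chi$ be the cyclotomic character. In this proof all representations and cocycles are unramified outside a finite set $\Sigma\supset\{\ell,\infty\}$, which may grow, and $G_\Sigma$ is the corresponding quotient of $G$.

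By lemma~\ref{lem:cogen} it suffices to show that each $i_*(\cJ_\eta)$ has no higher cohomology. For closed points this follows from the case of finite fields. For the generic point, by \cite[II 2.9]{Milne}, we must kill each class in $\varinjlim_\Sigma H^q(G_\Sigma,V)$ by embedding $V$ in a larger representation. The case $q=1$ is clear, and the groups vanish for $q\ge3$. So let $q=2$.

\textsc{Step 1.} Let $\cK$ be defined by $\log\chi$, which is nonzero on the decomposition group of every prime. Replacing $V$ by $V\otimes\cK_r$, we may assume as in the local case that our class is locally trivial. By Poitou--Tate duality \cite[8.6.7]{NSW}, the colimit over $\Sigma$ of the spaces of locally trivial classes is dual to $\Sha(W)$. Here $W=V^*(1)$, and $\Sha(W)\subset H^1(G,W)$ is the finite-dimensional space of classes trivial at every prime.

Let $\Sha^\infty(W)$ be the intersection of the images of $\Sha(W')$ over all surjections $W'\to W$. Fibre products show that these images form a directed family, so $\Sha^\infty(W)$ is one of them. It therefore suffices to prove that $\Sha^\infty(W)=0$. For the same reason, a class $\lambda\in\Sha^\infty(W)$ lifts to a class $\lambda_1\in\Sha^\infty(W_1)$, where $W_1=W\otimes\cK_r^*$ and $r=\dim W$.

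Represent $\lambda_1$ by an affine space $A_1$ under $W_1$ with an action of $G$, and let $A$ be the induced affine space under $W$. Suppose that $\log\chi(g)\ne0$. By the dual of lemma~\ref{lem:unip}, the $g$-invariants of $W_1$ map to zero in $W$. So the fixed points of $g$ in $A_1$, if there are any, all have the same image $P(g)\in A$. Let $N\subset\ker\chi$ be the subgroup acting trivially on $A_1$. Then $G/N$ is an $\ell$-adic Lie group of positive dimension.

\textsc{Step 2.} Let $G'\supset N$ be open in $G$, let $y:G'\to W^*$ be a cocycle, and let $n\in N$. We claim that $\langle y(n),P(g)-P(g')\rangle=0$ for all $g,g'$ in a dense open subset of $G'$.

The cocycle $y$ defines an extension $0\to\QQ_\ell\to W'\to W\to0$ of representations of $G'$. Put $W_2=W_1\times_WW'$. Induce $W_2\to W_1$ to $G$ and pull back along $W_1\to\operatorname{Ind}W_1$. Since $\lambda_1\in\Sha^\infty(W_1)$, we find that $\lambda_1|_{G'}$ lifts to a class in $W_2$ that is trivial at every prime. This gives equivariant maps of affine spaces $A_2\to A_1$ and $A_2\to A'\to A$, where $A_2$ is under $W_2$ and $A'$ is under $W'$.

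Every element of a decomposition group has a fixed point in $A_2$, and such elements are dense by Chebotarev's theorem. On the dense open set where the rank of $g-1$ on $W_2$ is locally constant, having a fixed point is a closed condition. So for $g$ in a dense open subset of $G'$, both $g$ and $ng$ have fixed points in $A_2$, and $\log\chi(g)\neq0$. Then $P(ng)=P(g)$, and both elements fix a point of the fibre of $A'$ over $P(g)$. They act on this line by translations, so they fix it pointwise, and hence so does $n$. But $n$ translates the fibres of $A'\to A$ by an affine function on $A$ with linear part $\pm y(n)$. This function vanishes at $P(g)$, and the claim follows.

\textsc{Step 3.} We find $G'$ and $n$ for which every vector of $W^*$ is of the form $y(n)$. Choose a stable lattice $T\subset W^*$. Choose an open subgroup $G_0\supset N$ with totally imaginary fixed field $K$, such that $H=G_0/N$ is a uniform pro-$\ell$ group acting trivially on $T/\ell$. The ring $\Omega=\ZZ_\ell[[H]]$ is a noetherian local domain. Since $H$ is a Poincar\'e group \cite{Lazard}, $H^1(H,\Omega)$ is finitely generated over $\ZZ_\ell$, so it has rank $0$ over $\Omega$.

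Let $G_{K,\Sigma}$ be the image of $G_0$ in $G_\Sigma$, with $\Sigma$ large. The complex $R\Gamma(G_{K,\Sigma},\Omega)$ is perfect over $\Omega$, with derived reduction $R\Gamma(G_{K,\Sigma},\FF_\ell)$ \cite[1.6.5]{FK}. The latter lies in degrees $0,1,2$ and has Euler characteristic $-[K:\QQ]/2$ \cite[8.7.4]{NSW}. So $H^1(G_{K,\Sigma},\Omega)$ has positive rank. By inflation and restriction, there are a cocycle $c:G_0\to\Omega$ and an $n\in N$ with $c(n)\ne0$.

Write $c(n)=\ell^s\mu$, where the measure $\mu$ is nonzero modulo $\ell$. Some coset $C$ of an open normal subgroup $H'\subset H$ has $\mu(C)\in\ZZ_\ell^\times$. The operator $w\mapsto\int_Chw\,d\mu(h)$ on $T$ is congruent to $\mu(C)$ modulo $\ell$, so it is invertible. For $w\in W^*$, the map $\Omega\to W^*$, $\nu\mapsto\int_Chw\,d\nu(h)$, is $H'$-equivariant. Composing it with $c$ gives a cocycle $y_w$ on the preimage $G'$ of $H'$, and $w\mapsto y_w(n)$ is bijective.

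Apply step 2 to the $y_w$, with $w$ in a basis. We find that $P(g)$ is constant on a dense open subset of $G'$. This point of $A$ is fixed by $G'$. Hence $\lambda|_{G'}=0$, and so $\lambda=0$.
\end{proof}

\section{The case $\ell=p$}
We prove the second half of theorem~\ref{th:arith}, which contains theorem~\ref{th:field}\,(i). Let $X$ be a noetherian $\FF_\ell$-scheme.

\begin{proof}
Let $u:U\to X$ be \'etale with $U$ affine. Then $\cd_\ell U\le1$ \cite[X 5.1]{SGA4}. Passing to the limit as for fields, we get $H^q(U,\cF)=0$ for every sheaf $\cF$ and $q\ge2$. So $u_!\cL$ is admissible for every lisse $\cL$ on $U$. Let $i:Z'\hookrightarrow U$ be a closed subscheme. A covering of its complement by finitely many principal open sets gives a finite \v Cech resolution of $u_!i_*i^*\cL$ by sums of sheaves of the same kind. So $u_!i_*i^*\cL$ is admissible too.

Next, let $\cM$ be a lisse torsion free $\ZZ_\ell$-sheaf of rank $r$ on $Z'$, with $\cM/\ell$ constant. We claim that it extends to a lisse sheaf on $U$. Start with the constant extension of $\cM/\ell$. The obstruction to lifting an extension of $\cM/\ell^n$ to a locally free $\ZZ/\ell^{n+1}$-sheaf lies in $H^2(U,\FF_\ell)^{r^2}=0$. The lifts form a torsor under $H^1(U,\FF_\ell)^{r^2}$. This group maps onto $H^1(Z',\FF_\ell)^{r^2}$, again because $\cd_\ell U\le1$. So the lift can be chosen to extend $\cM/\ell^{n+1}$, which proves the claim.

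Now let $\cP$ be any sheaf, and $Y$ the closure of its support. By noetherian induction it suffices to find a nonempty open $Z\subset Y$ such that the extension by zero of $\cP|_Z$ is admissible. Choose $Z$ integral and closed in an affine open $U_0\subset X$, with $\cP|_Z$ having a lisse lattice. Let $Z'\to Z$ be a connected finite \'etale cover on which the lattice is constant modulo $\ell$. After shrinking, $Z'$ is defined by a monic polynomial, and lifting this polynomial gives a finite \'etale $U\to U_0$ with $Z'=U\times_{U_0}Z$. By the claim, $\cP|_{Z'}=i^*\cL$ for a lisse $\cL$ on $U$. The extension by zero of $\cP|_Z$ is a summand of $u_!i_*i^*\cL$, hence admissible.
\end{proof}

\section{An infinitely ramified representation}\label{sec:ram}
Fix $n\ge4$ prime to $\ell$, and put
\[
\Gamma=\SL_n(\ZZ_\ell),\qquad\Gamma_m=\SL_n(\ZZ/\ell^m),\qquad M=\fsl_n(\FF_\ell).
\]
Write $e_{ij}$ for the elementary matrices. The group $\Gamma$ is perfect. The module $M$ is absolutely simple, and self-dual under the trace form. We have $H^1(\Gamma,M)=0$, because the universal deformation ring of $\Gamma\to\mathrm{GL}_n(\FF_\ell)$ is $\ZZ_\ell$ \cite[theorem 1]{Dorobisz}. For $m\ge3$, taking $\ell$-th powers shows that no proper subgroup of $\Gamma_{m+1}$ maps onto $\Gamma_m$.

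For a global field $K$, write $G$ for its absolute Galois group and $\chi$ for the cyclotomic character. For a finite place $w\nmid\ell$ of the separable closure, let $G_w$ be the decomposition group, $\phi_w$ a Frobenius element, and $q_w=\chi(\phi_w)$. Let $\tau_w$ be an element of inertia that generates its maximal pro-$\ell$ quotient. A homomorphism from $G_w$ to a profinite group under which inertia has pro-$\ell$ image amounts to a pair $(\phi,\tau)$ with $\tau$ generating a pro-$\ell$ group and $\phi\tau\phi^{-1}=\tau^{q_w}$. Whenever we choose several places, they lie over distinct places of $K$. Along an infinite sequence of such places the inertia groups tend to $1$ in $G$.

\begin{proposition}\label{prop:rho}
Every global field of characteristic different from $\ell$ has a finite extension $K\supset\mu_{\ell^2}$ with a continuous surjection $\rho:G\to\Gamma$ of the following kind. For every $g\in\ker\rho\cap\ker\chi$ there are places $w_m$, $m\gg0$, such that $\phi_{w_m}\to g$ and
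\[
\rho(\phi_{w_m})\equiv1,\quad q_{w_m}\equiv1\pmod{\ell^m},\qquad
\rho(\tau_{w_m})\equiv1+\ell^me_{12}\pmod{\ell^{m+1}}.
\]
\end{proposition}
\begin{proof}
\textsc{Step 1.} Let $K_0$ be the given field with $\mu_{\ell^2}$ adjoined. Its cyclotomic character has image $1+\ell^s\ZZ_\ell$ for some $s\ge2$. Fix $t=\diag(t_1,\dots,t_n)\in\Gamma$ with distinct entries, $t\equiv1\bmod\ell$, and $t_1/t_2=1+\ell^s$. Fix $m_0\ge3$ larger than the valuations of all $t_i-t_j$, $i\ne j$.

By Hilbert irreducibility there is a Galois extension $K_2/K_0$, linearly disjoint from $K_0(\mu_{\ell^{s+1}})$, whose group is a symmetric group containing $\Gamma_{m_0}$. Let $K_1$ be the fixed field of $\Gamma_{m_0}$. By weak approximation and Krasner's lemma, there is a separable extension $K/K_1$ of degree $[K_2:K_1]$ with two properties: it has the same completions as $K_2$ at the places ramified in $K_2/K_1$, and it is totally ramified at some place unramified in $K_2(\mu_{\ell^{s+1}})$. Then $\chi(G)=1+\ell^s\ZZ_\ell$, and $KK_2/K$ gives an everywhere unramified surjection $\rho_{m_0}:G\to\Gamma_{m_0}$.

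Call $\rho_m:G\to\Gamma_m$ \emph{good} if it is surjective and its restriction to every decomposition group lifts to $\Gamma$. Unramified local homomorphisms always lift, so $\rho_{m_0}$ is good. We shall prove the following.

\smallskip
\noindent$(\dagger)$ \emph{Let $m\ge m_0$, let $\rho_m$ be good, and let $Q$ be a finite set of places at which $\rho_m$ is trivial and $q_w\equiv1\bmod\ell^m$. Then $\rho_m$ has a good lift $\rho_{m+1}$ with $\rho_{m+1}(\tau_w)=1+\ell^me_{12}$ for $w\in Q$.}
\smallskip

This implies the proposition. Indeed, at stage $m$ choose an open normal subgroup $G_m$ on which $\rho_m$ and $\chi\bmod\ell^m$ are trivial, in such a way that the $G_m$ decrease to $1$. Take for $Q$ a set of new places, unramified in $G/G_m$, whose Frobenius elements exhaust the common kernel of $\rho_m$ and $\chi\bmod\ell^m$ in $G/G_m$. Then put $\rho=\varprojlim\rho_m$.

\textsc{Step 2.} Since $\mu_\ell\subset K$, we may identify $M$ with its Cartier dual. A locally trivial class in $H^1(G,M)$ comes from $H^1(\Gamma_1,M)=0$. By duality \cite[8.6.7]{NSW}, locally trivial classes in $H^2(G,M)$ vanish too. So $\rho_m$ has a lift $\rho':G\to\Gamma_{m+1}$, necessarily surjective.

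Let $L$ be the field cut out by $\rho'$ and $\mu_{\ell^{m+1}}$. As $\Gamma$ is perfect, $\Gal(L/K)$ is the product of $\Gamma_{m+1}$ and the image of $\chi$ modulo $\ell^{m+1}$. Hence $H^1(\Gal(L/K),M)=0$, and there is a $\gamma\in G$ with $\rho'(\gamma)\equiv t$ and $\chi(\gamma)\equiv t_1/t_2$ modulo $\ell^{m+1}$. The coset $\gamma G_L$ acts trivially on $M$, so classes in $H^1(G,M)$ have well-defined values on it. We shall use the following fact.

\smallskip
\noindent$(*)$ \emph{Finitely many linearly independent classes take arbitrarily prescribed values at some element of $\gamma G_L$.}
\smallskip

Indeed, $r$ classes map $G_L$ onto a submodule of $M^r$. If this submodule is proper, absolute simplicity gives a nontrivial linear combination of the classes that vanishes on $G_L$, and is therefore zero.

Let $\Sigma$ be a finite set of places of $K$ containing those below $Q$, those above $\ell\infty$, and those ramified in $L$. Take it large enough that $H^1(G_\Sigma,M)\to\bigoplus_{v\in\Sigma}H^1(G_v,M)$ is injective. For each $v\in\Sigma$ choose a lift of $\rho_m|_{G_v}$ to $\Gamma$. At $w\in Q$ take the lift
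\[
\tau_w\mapsto1+\ell^me_{12},\qquad\phi_w\mapsto\diag(q_w,1,q_w^{-1},1,\dots,1).
\]
The differences between these lifts and $\rho'$ form an element $z\in\bigoplus_{v\in\Sigma}H^1(G_v,M)$. We look for $\rho_{m+1}$ of the form $(1+\ell^mh)\rho'$, with $h\in H^1(G,M)$ and $h|_\Sigma=z$. Such a lift has the required properties at $\Sigma$. It remains to control the places where $h$ ramifies.

\textsc{Step 3.} Put $Y=e_{12}$ and $Z=e_{11}-e_{22}$, and write $\langle\ ,\ \rangle_\Sigma$ for the sum of the local pairings over $\Sigma$. Let $\mathcal C$ be the set of places $w$ outside $\Sigma$ such that $\phi_w\in\gamma G_L$ and
\[
\langle\xi,z\rangle_\Sigma+\tr(\xi(\phi_w)Y)=0\quad\text{for all }\xi\in H^1(G_\Sigma,M).
\]
For $w\in\mathcal C$, normalize $\tau_w$ so that the local pairing is
\[
\langle\xi,h\rangle_w=\tr\bigl(\xi(\phi_w)h(\tau_w)\bigr)-\tr\bigl(\xi(\tau_w)h(\phi_w)\bigr).
\]
(For $\ell=2$ this uses $\mu_4\subset K$.) The Poitou--Tate sequence \cite[8.6.10]{NSW} gives classes $h_w$ and $\xi_w$, unramified outside $\Sigma$ and $w$, with
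\[
h_w|_\Sigma=z,\qquad h_w(\tau_w)=Y,\qquad\xi_w(\tau_w)=Z.
\]
The first class exists by the definition of $\mathcal C$, and the second by the injectivity in step 2.

For $v,w\in\mathcal C$ put $\alpha(v,w)=\tr(Zh_v(\phi_w))\in\FF_\ell$. If $v$ and $w$ lie over distinct places, the reciprocity law for $\xi_v\cup h_w$ reads
\[
\alpha(w,v)=\langle\xi_v,z\rangle_\Sigma+\tr(\xi_v(\phi_w)Y).
\]
Let $F\subset\mathcal C$ be a finite set lying over distinct places. The classes $h_v,\xi_v$ for $v\in F$, together with a basis of $H^1(G_\Sigma,M)$, are linearly independent, as their ramification shows. By $(*)$ and Chebotarev's theorem, there is therefore a new place $w\in\mathcal C$ for which all the numbers $\alpha(v,w)$ and $\alpha(w,v)$, $v\in F$, take prescribed values.

We claim that there are $\beta\in\FF_\ell$ and places $v_0,\dots,v_\ell\in\mathcal C$ with
\[
\alpha(v_i,v_i)=\beta,\qquad\alpha(v_i,v_{i+1})=-\beta,\qquad\alpha(v_i,v_j)=0\text{ otherwise},
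\]
where indices are taken modulo $\ell+1$. Suppose not. For each $\beta\in\FF_\ell$ in turn, choose a longest initial segment of such a configuration, possibly empty, that avoids the places used so far. All these segments are incomplete. Choose a new $w\in\mathcal C$ that has, for every $\beta$, the off-diagonal values needed to prolong the segment for $\beta$. Then $w$ prolongs the segment for $\beta=\alpha(w,w)$, a contradiction.

Put $h=\sum_ih_{v_i}$. Then $h|_\Sigma=(\ell+1)z=z$. At each $w=v_j$ we have $h(\tau_w)=Y$ and $\tr(Zh(\phi_w))=\beta-\beta=0$.

\textsc{Step 4.} It remains to lift $\rho_{m+1}=(1+\ell^mh)\rho'$ at $w=v_j$. There
\[
\rho_{m+1}(\tau_w)=1+\ell^me_{12},\qquad\rho_{m+1}(\phi_w)=t+\ell^mA,
\]
where $A$ is an integral matrix with $\tr A\equiv0$ and $A_{11}\equiv A_{22}$ modulo $\ell$. Since $q_w\equiv t_1/t_2\bmod\ell^{m+1}$, there is a diagonal $t'\in\Gamma$ with $t'_i\equiv t_i+\ell^mA_{ii}\bmod\ell^{m+1}$ and $t_1'/t_2'=q_w$. Let $B$ have zero diagonal and entries $B_{ij}=\ell^mA_{ij}/(t_j'-t_i')$. Then $B\equiv0\bmod\ell$, by the choice of $m_0$. With $u=1+B$ we get
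\[
ut'u^{-1}=t'+[B,t']u^{-1}\equiv t+\ell^mA,\qquad u(1+\ell^me_{12})u^{-1}\equiv1+\ell^me_{12}
\]
modulo $\ell^{m+1}$. These two elements of $\Gamma$ satisfy $\phi\tau\phi^{-1}=\tau^{q_w}$, so they define the required lift. This proves $(\dagger)$.
\end{proof}

\section{Fields over which Nori's theorem fails}
We prove theorem~\ref{th:which}\,(ii). All fields have characteristic different from $\ell$. Finite fields, and finitely generated extensions of transcendence degree at most $1$ of an algebraically closed field, have $\cd_\ell\le1$. Every other field in the statement is finitely generated over a global field or over $k_0(x,y)$ with $k_0$ algebraically closed. So the theorem follows from the next three statements.

\begin{lemma}
If a finitely generated extension of $k$ satisfies \textup{(N)}, then so does $k$.
\end{lemma}
\begin{proof}
Finite extensions have been dealt with, so consider $k(t)$. The map $G_{k(t)}\to G_k$ has a continuous section, since the field of Hahn series in $t^{\QQ}$ over the perfect closure of $k$ has absolute Galois group $G_k$. Given a class over $k$, efface it over $k(t)$ and restrict along the section.
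\end{proof}

\begin{proposition}
If $k_0$ is algebraically closed, then $k=k_0(x,y)$ does not satisfy \textup{(N)}.
\end{proposition}
\begin{proof}
Put $G=G_k$ and identify $\ZZ_\ell(1)$ with $\ZZ_\ell$. Choose distinct lines $f_i=0$ in $\A^2$, $i\geq1$, with $f_i(0,0)=1$, that are Zariski dense in the space of lines. The Kummer classes $(f_i)$ give a homomorphism $\kappa=\sum_i\ell^i(f_i):G\to\ZZ_\ell$. Let $G$ act on $T=\ZZ_\ell$ by $(1+\ell^2)^\kappa$, and put $V=T\otimes\QQ_\ell$.

We first check that $H^2(G,V)\neq0$. As $\cd_\ell k=2$, the symbol $(x,y)\in H^2(G,T/\ell)$ lifts to $H^2(G,T)$. Over $k'=k_0((x))((y))$ the action on $T$ is trivial, and the lift generates $H^2(k',T)=\ZZ_\ell$.

An effaceable class in $H^2(G,V)$ is a product of two classes of degree $1$. So it is inflated from $H^2(H,V)$ for some quotient $H$ of $G$ that is a compact $\ell$-adic Lie group. We show that this group vanishes. The Frattini subgroup of $H$ is open, so it contains an open normal pro-$\ell$ subgroup $H_1$ of $H$. The quotient $H/H_1$ defines a connected Galois \'etale cover of a dense open subset of $\A^2$. By Bertini's theorem \cite[6.3]{Jouanolou}, the preimage of one of our lines $f_i=0$ is irreducible.

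The decomposition group of this line maps onto $H/H_1$, hence onto $H$. Its inertia group maps into $H_1$, hence through $\ZZ_\ell(1)$, on which the decomposition group acts trivially. So the image of inertia is central in $H$. It acts on $V$ by nontrivial scalars, and therefore $H^*(H,V)=0$.
\end{proof}

\begin{proposition}
No global field satisfies \textup{(N)}.
\end{proposition}
\begin{proof}
We may work over the field $K$ of proposition~\ref{prop:rho}. Let $G$ act on $T=\ZZ_\ell^n$ through $\rho$, and put $V=T\otimes\QQ_\ell$ and $N=\ker\rho\cap\ker\chi$. The image of $(\rho,\chi)$ is open in $\Gamma\times\ZZ_\ell^\times$, because $\Gamma$ is perfect.

\textsc{Step 1.} We construct a continuous $2$-cocycle $a$ with values in $T$ that has the following property. Put $m_i=2^i$. For every $g\in N$ there are places $v_i$ with $\phi_{v_i}\to g$ such that
\begin{equation}\label{eq:class}
\text{$G_{v_i}$ acts trivially on $T/\ell^{2m_i}$ and $\mu_{\ell^{2m_i}}$, and $a\ne0$ in $H^2(G_{v_i},T/\ell^{m_i+1})$.}
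\end{equation}
We take $a=\sum_i\ell^{m_i}a_i$, choosing the cocycles $a_i$ successively. Fix open normal subgroups $G_i$, decreasing to $1$, that act trivially on $T/\ell^{2m_i}$ and $\mu_{\ell^{2m_i}}$. The class of $\sum_{j<i}\ell^{m_j}a_j$ modulo $\ell^{2m_i}$ is locally trivial at almost all places. Among these choose finitely many new ones, unramified in $G/G_i$, whose Frobenius elements exhaust the image of $N$.

Since $H^0(G,(T/\ell)^*(1))=0$, the Poitou--Tate sequence gives a class in $H^2(G,T/\ell)$ that is nonzero at each chosen place. It lifts to a class $a_i\in H^2(G,T)$, because $\cd_\ell K=2$. At a chosen place $v$, the class of $a$ modulo $\ell^{2m_i}$ is that of $\ell^{m_i}a_i$. Moreover $H^2(G_v,T/\ell^j)\simeq T/\ell^j$ for $j\le2m_i$. This gives \eqref{eq:class}.

\textsc{Step 2.} Suppose that $a$ is effaceable in $H^2(G,V)$. Then $a=db$ for a continuous cochain $b$ with values in a representation $V'\supset V$. Let $\widetilde G=T\times G$ be the extension of $G$ by $T$ defined by $a$. It acts on $V'$ by the affine maps $(u,g):x\mapsto gx+b(g)+u$. Let $\widetilde H$ be its image in $\operatorname{Aff}(V')\times\ZZ_\ell^\times$, the second component being $\chi$. This is a compact $\ell$-adic Lie group containing $T$. The group $H=\widetilde H/T$ is a quotient of $G$, and $\widetilde G=\widetilde H\times_HG$.

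Let $\fh$ be the Lie algebra of $\widetilde H$, with a fixed norm. The differential of $(\rho,\chi)$ is a surjection $\pi:\fh\to\fsl_n(\QQ_\ell)\oplus\QQ_\ell$. Put $\fn=\ker\pi$ and $\fh'=\pi^{-1}(\fsl_n(\QQ_\ell))$. The ideal $V$ is central in $\fn$, and $\fh$ acts on it through the standard representation of $\fsl_n$.

Call $X\in\fn$ \emph{generic} if three ranks are as large as possible: that of $\ad X$ on $\fn$, that of $\ad X$ on $\fn/V$, and that of $(\ad X)^{\dim\fn}$ on $\fn$. This is a nonempty Zariski open condition. Near a generic point, the subspaces $[X,\fn]$ and $[X,\fn]+V$ vary continuously in their Grassmannians. We claim that for generic $X$,
\begin{equation}\label{eq:lie}
[X,\fh']\subset[X,\fn]+V\qquad\text{and}\qquad V\cap[X,\fn]\ne0.
\end{equation}
To prove this we may scale $X$ so that $\exp X$ lies in a small open pro-$\ell$ subgroup of $\widetilde H$, on which the logarithm is bi-Lipschitz. The image of $\exp X$ in $H$ comes from some $g\in N$.

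\textsc{Step 3.} For the first assertion of \eqref{eq:lie} we work in $\fh/V$. Take the places $w_m$ of proposition~\ref{prop:rho} for $g$, and let $X_m$ and $Y_m$ be the logarithms of the images of $\phi_{w_m}$ and $\tau_{w_m}$ in $H$. Then
\[
X_m\to X,\qquad Y_m\to0,\qquad[X_m,Y_m]=\log(q_{w_m})Y_m.
\]
Since $\pi(X_m)=O(\ell^m)$, there is $X_m'\in\fn/V$ with $X_m-X_m'=O(\ell^m)$. It follows that $[X_m',\ell^{-m}Y_m]\to0$.

Now $\pi(\ell^{-m}Y_m)=J_m$ lies in $\fsl_n(\ZZ_\ell)$ and is congruent to $e_{12}$ modulo $\ell$. Passing to a subsequence, we may assume $J_m\to J$. Fix a linear section $J\mapsto\widetilde J$ of $\pi$. Then $\ell^{-m}Y_m-\widetilde J_m\in\fn/V$, so the distance from $[X_m',\widetilde J_m]$ to $[X_m',\fn/V]$ tends to $0$. By genericity, $[X,\widetilde J]\in[X,\fn/V]$.

For $\gamma\in G$, apply proposition~\ref{prop:rho} to $\gamma^{-1}g\gamma$ and translate the places by $\gamma$. The same argument gives a $J\in\fsl_n(\ZZ_\ell)$ with this property that is congruent to $\rho(\gamma)e_{12}\rho(\gamma)^{-1}$. These conjugates span $M$. So the $J$ in question span $\fsl_n(\QQ_\ell)$, and the first assertion follows.

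\textsc{Step 4.} For the second assertion, take the places $v_i$ of step 1 for $g$. Lift the images of $\phi_{v_i}$ and $\tau_{v_i}$ in $H$ to elements $\phi_i\to\exp X$ and $\tau_i\to1$ of $\widetilde H$. For large $i$,
\[
\phi_i\tau_i\phi_i^{-1}=u_i\tau_i^{q_{v_i}}\qquad\text{with }u_i\in T,\ u_i\to0.
\]
If $u_i$ were in $\ell^{m_i+1}T$, the pair $(\phi_i,\tau_i)$ would split $\widetilde G/\ell^{m_i+1}T$ over $G_{v_i}$. So $u_i\notin\ell^{m_i+1}T$, by \eqref{eq:class}.

Again by \eqref{eq:class}, there are $X_i',Y_i'\in\fn$ within $O(\ell^{2m_i})$ of $\log\phi_i$ and $\log\tau_i$, and $q_{v_i}\equiv1\bmod\ell^{2m_i}$. As $u_i$ commutes with $Y_i'$, taking logarithms gives
\[
(e^{\ad X_i'}-1)Y_i'=u_i+O(\ell^{2m_i}).
\]
The left side lies in $[X_i',\fn]$, and the error is small compared with $u_i$. Rescale $u_i$ to a primitive vector of $T$ and pass to a convergent subsequence. By genericity, the limit is a nonzero vector of $V\cap[X,\fn]$.

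\textsc{Step 5.} We show that \eqref{eq:lie} is impossible. Fix a generic $X_0$. Let $\fd$ be the generalized kernel of $\ad X_0$ on $\fh'$, and put $\fc=\fd\cap\fn$. Since $X_0$ is regular in $\fn$, the algebra $\fc$ is a Cartan subalgebra of $\fn$. It is therefore nilpotent, and it contains the central subspace $V$. The subalgebra $\fd$ normalizes $\fc$. It maps onto $\fsl_n(\QQ_\ell)$, because $\ad X_0$ is zero on $\fh'/\fn$.

The generic elements $X\in\fc$ span $\fc$. For each of them $\ad X$ is invertible on $\fn/\fc$, so $\fc\cap[X,\fn]=[X,\fc]$. The second assertion of \eqref{eq:lie} gives $V\cap[\fc,\fc]\ne0$. This subspace is stable under $\fd$, and $V$ is irreducible, so $V\subset[\fc,\fc]$. The first assertion now gives
\[
[X,\fd]\subset\fc\cap([X,\fn]+V)=[X,\fc]+V\subset[\fc,\fc].
\]
Thus every element of $\fd$ acts on $\fc$ by a derivation with values in $[\fc,\fc]$. Such a derivation moves each term of the lower central series into the next, so it is nilpotent. Hence every element of $\fsl_n(\QQ_\ell)$ acts nilpotently on $V$, which is absurd. So $a$ is not effaceable.
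\end{proof}

\end{document}
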